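\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newenvironment{enonce}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
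\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{\mathrm{um}}
\newcommand{\arc}{\mathrm{arc}}
\newcommand{\oD}{\overline{D}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rk}{rk}

\title[Tame subsets of global Berkovich spaces]{Tame subsets of global Berkovich spaces\\ connectedness, Noetherianity, excellence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The analytic spaces of V.~Berkovich \cite{Ber} were designed for non-Archimedean fields, but their definition makes sense over any Banach ring. A space over $\Z$ gathers $p$-adic spaces, for all primes~$p$, and complex spaces modulo conjugation around a central fibre, which is defined over the trivially valued field~$\Q$. A space over the hybrid field $\CC^{\mathrm{hyb}}$ is a family of complex spaces with a non-Archimedean limit.

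After J.~Poineau's work on the line \cite{Po10} and on local rings \cite{Po13}, the foundations of these \emph{global} spaces were laid by T.~Lemanissier and J.~Poineau \cite{LP}. They prove that the spaces are locally path-connected \cite[Th\'eor\`eme~7.2.17]{LP} and that closed polydiscs satisfy Cartan's Theorems~A and~B. Their memoir ends with a Noetherianity theorem \cite[Corollaire~8.6.12]{LP}: for $r_1,\dots,r_n\in(0,1)$, the series of $\Z\ps{T_1,\dots,T_n}$ that converge near the complex polydisc of polyradius $(r_1,\dots,r_n)$ form a Noetherian ring. The case $n=1$ is due to D.~Harbater \cite{Ha}.

In complex geometry, the corresponding statements are the first cases of much more general theorems. Semianalytic sets are locally path-connected, with locally finitely many components (S.~{\L}ojasiewicz \cite{Lo}). The ring $\cO(K)$ of functions near a compact Stein set $K$ is Noetherian if $K$ is semianalytic (J.~Frisch \cite{Fr}), and Y.-T.~Siu \cite{Siu} found a necessary and sufficient condition. When this ring is Noetherian, it is excellent (see \cite{Bin}).

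\subsection*{Aims of the text}

We prove these theorems for global Berkovich spaces. The base may be any of the standard rings of \cite{LP}: a ring of integers of a number field, a hybrid field, a complete valued field, a complete discrete valuation ring or a trivially valued Dedekind ring. There are three themes.

\medskip
\noindent\textbf{Theme 1: Connectedness.}
We call a subset \emph{tame} if it is locally given by an o-minimal condition on the absolute values of finitely many analytic functions. Semianalytic sets are examples. Over a non-Archimedean field, the components of semialgebraic sets, and of sets $\{|f|\le r|g|\}$, were studied in \cite{Du03,HL} and \cite{Po08,Po14}; see \cite{Mar} for locally semianalytic sets. Over~$\Z$, where the affine line is known to be contractible \cite{LS}, two further difficulties appear. A neighbourhood of a point of the central fibre meets the $p$-adic fibres for all~$p$, and its Archimedean part is in general unbounded in~$\CC^n$.

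\medskip
\noindent\textbf{Theme 2: Noetherianity.}
The ring $\cO(K)$ is known to be Noetherian for certain compact subsets of the line over a ring of integers \cite[\S7.2]{Po10}, and for the polydiscs above. The proof in \cite{LP} raises seminorms to a power in order to extend all functions to one fixed open set, and depends on the shape of~$K$. We obtain a necessary and sufficient condition, valid in all dimensions and on singular spaces. Over a non-Archimedean field, a theorem of this kind is due to Poineau \cite[Th\'eor\`eme~A.5]{Po08}.

\medskip
\noindent\textbf{Theme 3: Excellence.}
In characteristic zero the local rings are excellent \cite{Po13}. We prove this for all Noetherian rings $\cO(K)$ with $K$ Stein. We also obtain the coherence theorems of Cartan and Oka, which compare the local rings at neighbouring points. Over a non-Archimedean field the latter follow from the work of A.~Ducros \cite{Du09}, which we use.

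\subsection*{Organization of the text}

Section~\ref{sec:prelim} collects the results of \cite{LP} that we need.

\medskip
\noindent\textbf{Section~\ref{sec:top}: Topological properties of tame subsets.}
The case $E=X$ of the first assertion below is the theorem of Lemanissier and Poineau.

\begin{enonce}{Theorem \ref{th:top}}
Let $E$ be a tame subset of a global analytic space~$X$. Then $E$ is locally path-connected. If $E$ is relatively compact, it has finitely many connected components.
\end{enonce}

\noindent\textbf{Section~\ref{sec:noeth}: A criterion for Noetherianity.}
The main result holds for every compact set, in every characteristic.

\begin{enonce}{Theorem \ref{th:noeth} and Corollary \ref{cor:frisch}}
Let $K$ be a compact subset of a global analytic space. The following are equivalent:
\begin{enumerate}[i)]
\item every increasing sequence of coherent subsheaves of a coherent sheaf on $K$ is stationary;
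\item for every closed analytic subspace $Y$ of an open neighbourhood of~$K$, the set $Y\cap K$ has finitely many connected components.
\end{enumerate}
If $K$ is Stein, they are equivalent to the Noetherianity of $\cO(K)$. They hold whenever $K$ is tame.
\end{enonce}

\noindent\textbf{Section~\ref{sec:exc}: Excellence.}

\begin{enonce}{Theorem \ref{th:exc}}
Assume that the base ring has characteristic zero or is a complete valued field. Let $K$ be a Stein compact set such that $\cO(K)$ is Noetherian. Then $\cO(K)$ is excellent, and $\cO(K)\to\cO_x$ is regular for every $x\in K$.
\end{enonce}

Some assumption on the base is needed, since it could be a non-excellent Dedekind ring of positive characteristic. We do not determine for which other bases of positive characteristic the conclusion holds.

\medskip
\noindent\textbf{Section~\ref{sec:series}: Rings of convergent arithmetic series.}
For a non-empty compact set $\Delta\subset\R_{\ge0}^n$, let $\Z\ps{T}_{>\Delta}$ be the ring of series in $\Z\ps{T_1,\dots,T_n}$ that converge near every closed polydisc whose polyradius lies in~$\Delta$.

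\begin{enonce}{Theorem \ref{th:series} and Example \ref{ex:wild}}
If $\Delta$ is definable in an o-minimal expansion of $\R_{\mathrm{an},\exp}$, then $\Z\ps{T}_{>\Delta}$ is an excellent regular domain of dimension $n+1$. There is a compact set $\Delta\subset(0,\frac12)^2$ for which $\Z\ps{T}_{>\Delta}$ is not Noetherian.
\end{enonce}

This applies, for instance, to the series that converge near a closed Euclidean ball centred at the origin, of any radius. The Noetherianity theorem of \cite{LP} quoted above concerns the case where $\Delta$ is a point of $(0,1)^n$.

\subsection*{Prerequisites}
Besides \cite{LP} and \cite{Du09}, we use elementary o-minimal geometry \cite{vdD} and commutative algebra \cite{Mat}.

\section{Preliminaries and reminders}\label{sec:prelim}

In this section we fix the notation and recall the local theory, Stein compact sets and Taylor expansions.

Throughout, $\cA$ is one of the five kinds of Banach rings listed in the introduction \cite[Exemples~1.1.16--1.1.21]{LP}. We write $B$ for its spectrum and $\A^n$ for the analytic affine space over~$\cA$, with coordinates $T=(T_1,\dots,T_n)$. An \emph{analytic space} is a Hausdorff $\cA$-analytic space in the sense of \cite[\S2.1]{LP}. It is locally a closed subspace of an open subset of some~$\A^n$. The ultrametric part $X_\um$ of a subset $X$ is closed in~$X$, and its complement is the Archimedean part $X_\arc$. The residue field $\kappa(x)$ of $\cO_x$ has completion $\cH(x)$.

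A compact set $K$ carries the restriction of the structure sheaf, so that $\cO(K)$ is the ring of germs of functions along~$K$. A coherent sheaf on $K$ extends to a neighbourhood. A map of Hausdorff spaces is \emph{finite} if it is continuous and closed with finite fibres. Finite maps are proper, and finite open maps are stable under base change.

\subsection{Local results}

Let $b\in B$ and let $\m_b$ be the maximal ideal of~$\cO_b$. If $b$ is the zero locus of a non-zero prime $\m$ of~$\cA$, then $\cO_b$ is the completion of $\cA_\m$, and we choose a uniformizer $\varpi\in\cA$. Otherwise $\cO_b$ is a field, and we put $\varpi=1$.

\begin{theo}\label{th:local}\
\begin{enumerate}[i)]
\item Structure sheaves are coherent, and the local rings of $\A^n$ are Noetherian and regular.
\item Let $x\in\A^n$ lie over~$b$. After a permutation of the coordinates, there is $d\le n$ such that the projection $x_d\in\A^d$ of $x$ has the following properties: $\m_b$ generates the maximal ideal of $\cO_{x_d}$; $T_j(x)$ is algebraic over $\kappa(x_d)$ for $j>d$; and $\dim\cO_x=\dim\cO_b+n-d$.
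\item On an analytic space, an increasing sequence of coherent subsheaves of a coherent sheaf is locally stationary.
\item For $U$ open in $\A^{n-1}$ and $P\in\cO(U)[T_n]$ monic, the projection $\{P=0\}\to U$ is finite and open.
\end{enumerate}
\end{theo}

See \cite[Remarque~1.6.22, Th\'eor\`emes~1.6.28 and~1.6.34]{LP} for i) and~ii), \cite[Proposition~8.6.9]{LP} and \cite{Po13} for~iii), and \cite[Lemme~5.2.3, Corollaire~5.6.5]{LP} for~iv). In~iii), all the sheaves must be defined on the same open set.

\begin{lemm}\label{lem:prep}
Let $n\ge1$, $x\in\A^n$, and let $f_1,\dots,f_m\in\cO_x$ be non-zero. After a polynomial automorphism of~$\A^n$, we can write
\[f_i=\varpi^{v_i}u_i\,\Omega_i,\]
with $u_i\in\cO_x^\times$ and $\Omega_i\in\cO_{x'}[T_n]$ monic, where $x'\in\A^{n-1}$ is the projection of~$x$. Moreover $\cO_x/(\Omega_i)=\cO_{x'}[T_n]/(\Omega_i)$.
\end{lemm}
\begin{proof}
Take $d$ as in Theorem~\ref{th:local}~ii), and work over a spectrally convex neighbourhood of $x_d$ \cite[Remarque~1.3.13]{LP}. By \cite[Th\'eor\`eme~1.6.28, Lemmes~3.3.6 and~3.3.7]{LP}, we have $f_i=\varpi^{v_i}g_i$, where $g_i$ has a non-zero germ on the fibre over~$x_d$. If $d=n$, the $g_i$ are units. Otherwise, \cite[Lemme~1.6.11]{LP}, applied to $\prod g_i$, gives a substitution $T_j\mapsto T_j+T_n^{e_j}$ for $d<j<n$ after which every $g_i$ has a non-zero germ on the fibre over~$x'$. Since $T_n(x)$ is algebraic over $\kappa(x')$, the Weierstrass preparation and division theorems \cite[Th\'eor\`emes~1.6.27 and~1.6.5]{LP} apply.
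\end{proof}

\subsection{Stein compact sets}

A compact set $K$ is \emph{Stein} if every coherent sheaf on $K$ is generated by its global sections and has no higher cohomology. A decreasing intersection of Stein compact sets is Stein, since a coherent sheaf extends to one of them and cohomology commutes with the limit.

\begin{lemm}\label{lem:stein}
Let $K$ be Stein and $R=\cO(K)$. Then $\cF\mapsto\cF(K)$ is an exact equivalence from coherent sheaves to finitely presented $R$-modules, and $\cF_x=\cF(K)\otimes_R\cO_x$. The maps $R\to\cO_x$ are flat, and every prime of $R$ lies under a prime of some~$\cO_x$.
\end{lemm}
\begin{proof}
By compactness every coherent sheaf has a global finite presentation, and taking sections is exact. This gives the first assertion. In particular a finitely generated ideal $I$ is the module of sections of $I\cO$, so $I\otimes_R\cO_x\to\cO_x$ is injective, whence flatness. An ideal with no zero on $K$ contains a finitely generated ideal with no zero, so it is~$R$. Thus every maximal ideal of $R$ lies under the maximal ideal of some~$\cO_x$, and we conclude by going down.
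\end{proof}

For $r\in\R_{\ge0}^N$, let $\oD(r)\subset\A^N$ be the closed polydisc over~$B$. Let $\cA\ps{U}_{>r}$ be the ring of series $\sum a_\nu U^\nu$ such that $\sum\|a_\nu\|t^\nu<\infty$ for some $t$ with $t_i>r_i$ for all~$i$. By a \emph{Laurent domain} we mean a set
\[V=\{x\in\A^n : |P_i(x)|\le r_i,\ |Q_j(x)|\ge 1/r'_j\},\]
given by finitely many $P_i,Q_j\in\cA[T]$ and $r_i,r'_j>0$, with $P_i=T_i$ for $i\le n$. Every point has a basis of such neighbourhoods. The map $(P_i,1/Q_j)$ identifies $V$ with the subspace of $\oD(r,r')$ defined by the polynomials $U_i-P_i(U_1,\dots,U_n)$ and $U'_jQ_j(U_1,\dots,U_n)-1$.

\begin{theo}\label{th:AB}
We have $\cO(\oD(r))=\cA\ps{U}_{>r}$. A Laurent domain $V$ is Stein, and $\cO(V)$ is the quotient of $\cA\ps{U,U'}_{>(r,r')}$ by the polynomials above.
\end{theo}

The first assertion is \cite[Proposition~1.4.8]{LP} in several variables (see \cite[proof of Proposition~8.4.1, Lemme~8.6.7]{LP}). The second is \cite[Exemple~8.2.9, Proposition~8.3.6, Th\'eor\`emes~8.3.8 and~8.3.9]{LP}.

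\begin{lemm}\label{lem:fibre}
Let $\m$ be a non-zero prime of~$\cA$, and give $k=\cA/\m$ the trivial absolute value. For a Laurent domain~$V$, the ring $\cO(V)/\m\cO(V)$ is the ring of the Laurent domain $V\cap\A^n_k$ of~$\A^n_k$. For $x\in\A^n_k$, we have $\cO_x/\m\cO_x=\cO_{\A^n_k,x}$.
\end{lemm}
\begin{proof}
There are a constant $C$ and $\pi_1,\dots,\pi_s\in\m$ such that each element of $k$ has a lift of norm at most~$C$, and each $a\in\m$ is a sum $\sum c_i\pi_i$ with $\|c_i\|\le C\|a\|$. (For a ring of integers, take a $\Z$-basis of~$\m$.) Hence $\cA\ps{U}_{>r}/\m\cA\ps{U}_{>r}=k\ps{U}_{>r}$. Apply Theorem~\ref{th:AB} over $\cA$ and over~$k$, then let $V$ shrink to~$x$.
\end{proof}

\subsection{Taylor expansions}

Give $\A^{2n}$ the coordinates $(T,\xi)$. Germs at a point $(y,0)$ are convergent series in $\xi$ with coefficients in $\cO_y$ \cite[Th\'eor\`eme~2.4.8]{Po10}. So $\cO_{\A^{2n}}/(\xi)^{k+1}=\cO_{\A^n}[\xi]/(\xi)^{k+1}$, and $f\mapsto f(T+\xi)$ defines ring homomorphisms
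\[\tau\colon\cO\longrightarrow\cO\ps{\xi},\qquad \tau_y\colon\cO_y\longrightarrow\kappa(y)\ps{\xi}.\]
The coefficient of $\xi_i$ in $\tau$ is a derivation $\partial_i$ of~$\cO$. By uniqueness of the expansion, the $\partial_i$ satisfy the chain rule, and $\tau(f)$ does not involve $\xi_i$ if $f$ does not depend on~$T_i$.

\section{Topological properties of tame subsets}\label{sec:top}

In this section we prove Theorem~\ref{th:top}. Section~\ref{sec:good} is general topology. It provides a statement strong enough for an induction on the dimension, which we carry out on the ultrametric part in Section~\ref{sec:um}. Section~\ref{sec:arc} treats the Archimedean part and the way it approaches the central fibre.

Fix an o-minimal expansion of $\R_{\mathrm{an},\exp}$, the real field with restricted analytic functions and the exponential, which is o-minimal by \cite{DM}. \emph{Definable} means definable with parameters in this structure. A definable set has finitely many path components, which are definable, open and closed, and it satisfies curve selection \cite{vdD}.

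\begin{defi}
A subset $E$ of an analytic space $X$ is \emph{tame} if every point of $X$ has an open neighbourhood $U$ such that
\[E\cap U=\{y\in U : (|f_1(y)|,\dots,|f_m(y)|)\in\Theta\}\]
for some $f_1,\dots,f_m\in\cO(U)$ and some definable $\Theta\subset\R^m$.
\end{defi}

Tame sets form a Boolean algebra, which contains the closed analytic subsets and the sets $\{|f|\le r|g|\}$. Over $\CC$ it contains the subanalytic sets, because $z$ is a semialgebraic function of $(|z|,|z+1|,|z+i|)$.

\subsection{Good pairs}\label{sec:good}

All spaces are Hausdorff. We say that a space \emph{satisfies} (F) if it has finitely many path components and they are closed, hence open. We recall \cite[Propositions~7.1.1, 7.1.5 and~7.1.7]{LP}.

\begin{lemm}\label{lem:cover}
Let $Y\to Y'$ be finite and open, with $Y'$ path-connected. Then $Y$ has finitely many path components, and each maps onto~$Y'$. If $Y'=[0,1]$, then $Y$ satisfies \textup{(F)}.
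\end{lemm}

Consider pairs $(V,\varphi)$, where $\varphi\colon V\to\R^m$ is continuous. A subset of $V\times\R^l$ is \emph{$\varphi$-definable} if it is the preimage of a definable set under $\varphi\times\mathrm{id}$.

\begin{defi}
Let $h\colon Y\to V\times\R^l$ be a finite map. A subset $S\subset Y$ is \emph{$\varphi$-constructible} if there is a finite partition of $V\times\R^l$ into $\varphi$-definable \emph{strata} $E_i$ such that each $h^{-1}(E_i)\to E_i$ is open and each $S\cap h^{-1}(E_i)$ is open and closed in $h^{-1}(E_i)$.

The pair $(V,\varphi)$ is \emph{good} if, for all $l\ge0$ and all~$h$, every $\varphi$-constructible set satisfies~(F).
\end{defi}

Taking $h=\mathrm{id}$, we see that the $\varphi$-definable subsets of a good pair satisfy~(F).

\begin{lemm}\label{lem:def}
If $V\subset\R^N$ and $\varphi$ are definable, then $(V,\varphi)$ is good.
\end{lemm}
\begin{proof}
By Lemma~\ref{lem:cover}, each $S\cap h^{-1}(E_i)$ has finitely many path components. Let $C$ be one of them and let $y\in S$ lie in its closure. It is enough to join $y$ to $C$ by a path in~$S$.

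Put $w=h(y)$. For a small definable open neighbourhood $N$ of~$w$, there is an open and closed subset $Y_1$ of $h^{-1}(N)$ with $Y_1\cap h^{-1}(w)=\{y\}$. Among the finitely many path components of $h^{-1}(E_i\cap N)$, there is one, $C_1\subset C$, whose closure contains~$y$. It lies in $Y_1$ and maps onto a path component $D$ of $E_i\cap N$. By curve selection, there is a path $\gamma$ with $\gamma(0)=w$ and $\gamma((0,1])\subset D$. Apply Lemma~\ref{lem:cover} successively over the sets $\gamma([\frac1{k+1},\frac1k])$. This gives a continuous map $(0,1]\to C_1$ whose image under $h$ tends to $w$ at~$0$. The map itself tends to~$y$, because $Y_1\to N$ is closed with fibre $\{y\}$ over~$w$.
\end{proof}

\begin{lemm}\label{lem:op}
Let $(V,\varphi)$ be a pair.
\begin{enumerate}[i)]
\item If $(V,\varphi)$ is good, so is $(V\times\R,\varphi\times\mathrm{id})$. So is every pair $(V',\theta\circ\varphi)$, where $V'\subset V$ is closed and $\varphi$-definable and $\theta$ is definable.
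\item Let $g\colon V'\to V$ be proper and surjective. If $(V',\varphi\circ g)$ is good, so is $(V,\varphi)$.
\item Let $(Z,\psi)$ be a pair and $p\colon Z\to V$ a finite open map. Let $\lambda_1,\dots,\lambda_N$ be continuous functions on $V$ that are definable functions of~$\varphi$. Assume that each coordinate of $\psi(z)$ is one of the $\lambda_a(p(z))$, for every $z\in Z$. If $(V,\varphi)$ is good, so is $(Z,\psi)$.
\item Let $V_0\subset V$, and let $H\colon V\times[0,1]\to V$ be continuous with $H(v,0)=v$, $H(v,1)\in V_0$ and $\varphi(H(v,t))=\varphi(v)$ for all $v,t$. If $(V_0,\varphi)$ is good, so is $(V,\varphi)$.
\end{enumerate}
\end{lemm}
\begin{proof}
i) A constructible set for one of the new pairs is $\varphi$-constructible.

ii) The pull-back $S'$ of a constructible set $S$ is constructible, and $S'\to S$ is closed and surjective. The preimage of a path component of $S$ is a union of path components of~$S'$. So (F) descends.

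iii) Let $S\subset Y$ be $\psi$-constructible, with strata $E_i$ given by definable sets~$\Theta_i$. Partition the points $(v,u)$ of $V\times\R^l$ according to which equalities $\lambda_a(v)=\lambda_{a'}(v)$ hold, and which tuples $((\lambda_{a_j}(v))_j,u)$ belong to which~$\Theta_i$. This partition is finite and $\varphi$-definable. Let $E$ be one of its parts, and $Z_E$ its preimage in $Z\times\R^l$. For each~$j$, the closed sets $\{\psi_j=\lambda_a\circ p\}$ cover~$Z_E$, and any two of them are equal or disjoint. They are therefore open. It follows that each $E_i\cap Z_E$ is open and closed in~$Z_E$. So the finite map $Y\to V\times\R^l$ is open over~$E$, and the trace of $S$ over $E$ is open and closed. Thus $S$ is $\varphi$-constructible.

iv) Let $S\subset Y$ be constructible. Its part $S_0$ over $V_0\times\R^l$ satisfies~(F). Extend $H$ to $W=V\times\R^l$ by the identity on~$\R^l$, and set
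\[\widetilde Y=\{(w,t,y)\in W\times[0,1]\times Y : H(w,t)=h(y)\}.\]
The projection $\widetilde Y\to W$ is proper. Each path $H(w,\cdot)$ stays in one stratum, so the fibre $\widetilde Y_w$ is finite and open over $[0,1]$. For $y\in S$, let $\Lambda_y$ be the path component of $(h(y),0,y)$ in $\widetilde Y_{h(y)}$. By Lemma~\ref{lem:cover} it is open and closed in this fibre and maps onto $[0,1]$. Its image in $Y$ lies in~$S$. So every point of $S$ is joined in $S$ to~$S_0$, and $S$ has finitely many path components.

Let $C$ be one of them, and let $(y_\alpha)$ be a net in $C$ tending to $y\in S$. Put $w=h(y)$. Separate the compact sets $\Lambda_y$ and $\widetilde Y_w\setminus\Lambda_y$ by disjoint open sets $N_1$ and $N_2$ of~$\widetilde Y$. Eventually $\widetilde Y_{h(y_\alpha)}\subset N_1\cup N_2$ and $\Lambda_{y_\alpha}$ meets~$N_1$, so that $\Lambda_{y_\alpha}\subset N_1$. Choose $(h(y_\alpha),1,z_\alpha)\in\Lambda_{y_\alpha}$; then $z_\alpha\in C\cap S_0$. By properness this net has a cluster point $(w,1,z)$. It is not in~$N_2$, so it is in~$\Lambda_y$. Hence $z\in S_0$, and $z$ is joined to $y$ in~$S$. Now $C\cap S_0$ is a union of path components of~$S_0$, so it is closed in~$S_0$. Therefore $z\in C$ and $y\in C$.
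\end{proof}

\subsection{The ultrametric part}\label{sec:um}

As in {\L}ojasiewicz's method \cite{Lo}, we use Weierstrass preparation to lower the dimension. We combine it with the usual retraction of a relative line onto the tree spanned by a divisor (see \cite{Ber,HL}).

For $c\in\R_{\ge0}^N$, let $0\le\lambda_1(c)\le\dots\le\lambda_N(c)$ be the unique numbers such that
\[\max(t^N,c_{N-1}t^{N-1},\dots,c_0)=\prod_{a}\max(t,\lambda_a(c))\quad\text{for all }t\ge0.\]
The map $\lambda$ is definable. It is locally bounded with closed graph, hence continuous. Over an ultrametric field, it computes the absolute values of the roots of a monic polynomial from those of its coefficients.

\begin{prop}\label{prop:um}
Let $x\in\A^n_\um$ and $f_1,\dots,f_m\in\cO_x$. Then $x$ has arbitrarily small compact neighbourhoods $V$ in $\A^n_\um$ such that $(V,(|f_i|)_i)$ is good.
\end{prop}
\begin{proof}
We may assume that no $f_i$ is zero, and we argue by induction on~$n$.

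$\bullet$ \emph{The case $n=0$.} We use the explicit description of~$B$. The point $x$ has arbitrarily small compact neighbourhoods $V$ in $B_\um$ made of a finite union $V_0$ of segments issuing from~$x$ (possibly $V_0=\{x\}$), together with entire branches on which the $|f_i|$ are constant. Such branches occur only when $x$ is the trivial absolute value of a ring of integers or of a Dedekind ring. In that case the $f_i$ lie in $\Frac\cA$ and are units at almost all primes. In a suitable parameter on each segment, $|f_i|$ has the form $t\mapsto t^v$ or $t\mapsto c^t$. So $V_0$ is good by Lemma~\ref{lem:def}. Parametrize each of the remaining branches by $[0,1]$, with $x$ at~$0$, and contract them all linearly. Lemma~\ref{lem:op}~iv) shows that $V$ is good.

$\bullet$ \emph{Reduction to polynomials.} Let $n\ge1$. Apply Lemma~\ref{lem:prep}, and let $\pi\colon\A^n\to\A^{n-1}$ be the projection, so that $x'=\pi(x)$. A unit of $\cO_x$ is a uniform limit of rational functions near~$x$. By the ultrametric inequality, its absolute value equals $|Q|/|Q'|$ near $x$ in~$\A^n_\um$, for some $Q,Q'\in\cA[T]$ not vanishing at~$x$. Write $Q=\sum a_kT_n^k$. Deleting the terms with $a_k(x')=0$ does not change $|Q|$ near $x$ in~$\A^n_\um$, and leaves a unit of $\cO_{x'}$ times a monic polynomial. The same holds for~$Q'$. So, on a neighbourhood $N$ of $x$ in $\A^n_\um$, which we may take arbitrarily small, each $|f_i|$ is a Laurent monomial in the coordinates of
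\[\varphi=(|c_1|,\dots,|c_s|,|P_1|,\dots,|P_t|),\]
where $c_j\in\cO_{x'}$, the $P_j\in\cO_{x'}[T_n]$ are monic, and $P_1=T_n$.

Consider the sets
\[V=\{y\in\pi^{-1}(W) : \bigl||P_j(y)|-|P_j(x)|\bigr|\le\delta\text{ for all }j\},\]
where $W$ is a small compact neighbourhood of $x'$ in $\A^{n-1}_\um$, $\delta>0$, and the list of the $P_j$ may be enlarged. They are compact neighbourhoods of $x$ in~$\A^n_\um$. Their intersection is~$\{x\}$, since $\kappa(x')$ is dense in $\cH(x')$. So we can fix the $P_j$ and $\delta$ in such a way that $V\subset N$ for all small~$W$. By Lemma~\ref{lem:op}~i), it is enough to find arbitrarily small $W$ for which $(\pi^{-1}(W),\varphi)$ is good.

$\bullet$ \emph{Choice of $W$.} Let $P=\prod P_j$. For a polynomial $Q$ in~$T_n$, write $Q(T_n+\xi)=\sum Q^{[k]}\xi^k$. Let $\chi_{jk}$ be the characteristic polynomial of $P_j^{[k]}$ acting on the free $\cO_{x'}$-module $\cO_{x'}[T_n]/(P)$. By induction, choose $W$ good for the $c_j$ and the coefficients of all the~$\chi_{jk}$.

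Let $Z\subset\pi^{-1}(W)$ be the zero locus of~$P$. It is finite and open over~$W$, and $\chi_{jk}(P_j^{[k]})=0$ on~$Z$. Using the map~$\lambda$, Lemma~\ref{lem:op}~iii) shows that $(Z,\psi)$ is good, where $\psi$ lists the $|c_j|$ and the $|P_j^{[k]}|$.

$\bullet$ \emph{The retraction.} For $y\in\pi^{-1}(W)$ and $\rho\ge0$, define a point $\eta(y,\rho)$ over $\pi(y)$ by
\[|Q(\eta(y,\rho))|=\max_k|Q^{[k]}(y)|\,\rho^k,\qquad Q\in\cH(\pi(y))[T_n].\]
This is the Gauss point of centre $T_n(y)$ and radius~$\rho$. Taking $Q\in\cA[T]$ shows that $\eta$ is continuous. On $Z\times\R_{\ge0}$, the map $\varphi\circ\eta$ is a definable function of $(\psi,\rho)$. There $\eta$ is also proper, because $Z$ is compact and $|T_n(\eta(z,\rho))|\ge\rho$. By Lemma~\ref{lem:op}~i) and~ii), the pair $(\Gamma,\varphi)$ is good, where $\Gamma=\eta(Z\times\R_{\ge0})$.

Let $d(y)$ be the least distance from $T_n(y)$ to a root of~$P$, in an algebraic closure of $\cH(y)$. It equals $\lambda_1((|P^{[k]}(y)|)_{k<\deg P})$, so it is continuous. Factoring $P_j$ shows that $|P_j(\eta(y,\rho))|=|P_j(y)|$ for $\rho\le d(y)$. If $z\in Z$ is given by a nearest root, then $\eta(y,d(y))=\eta(z,d(y))\in\Gamma$. Lemma~\ref{lem:op}~iv), applied to $H(y,t)=\eta(y,t\,d(y))$, concludes the proof.
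\end{proof}

\subsection{The Archimedean part}\label{sec:arc}

The set $B_\arc$ is a finite disjoint union of open sets $\{|\sigma(\cdot)|_\infty^\eps : \eps\in I\}$, where $\sigma\colon\cA\to\CC$ is an embedding. Here $I=\{e\}$ if $\cA$ is a valued field and $I=(0,e]$ otherwise, for some $e\in(0,1]$. The map
\[q\colon\bigsqcup_\sigma I\times\CC^n\longrightarrow\A^n_\arc,\qquad |P(q(\eps,z))|=|P^\sigma(z)|_\infty^\eps,\]
is finite and surjective. On each piece it is a homeomorphism onto its image or the quotient by conjugation.

\begin{prop}\label{prop:arc}
Let $V$ be a Laurent domain and $f\in\cO(V)$. Then the set $q^{-1}(V)$ and the function $|f|\circ q$ on it are definable.
\end{prop}
\begin{proof}
The set is given by inequalities such as $|P^\sigma(z)|_\infty^\eps\le r$, so it is definable. By Theorem~\ref{th:AB}, $f$ is the pull-back of a series under a rational map. It is therefore enough to show that, for $r\in\R_{>0}^N$ and $F=\sum a_\nu U^\nu\in\cA\ps{U}_{>r}$, the function $F^\sigma(u)$ is definable on
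\[\{(\eps,u)\in I\times\CC^N : |u_i|_\infty\le r_i^{1/\eps}\text{ for all }i\}.\]
If $\cA$ is a valued field, it is a restricted analytic function.

Otherwise, $\|a\|\ge\max(1,|\sigma(a)|_\infty^e)$ for all $a\ne0$ in~$\cA$. Choose $t_i>r_i$ with $\log t_i\in\Q$ and $\sum\|a_\nu\|t^\nu<\infty$. After subtracting a polynomial from~$F$, we have $\|a_\nu\|t^\nu\le1$ for all~$\nu$. The exponents of $F$ then lie in the monoid $\{\nu\in\N^N : t^\nu\le1\}$. By Gordan's lemma, this monoid has finitely many non-zero generators $\mu_1,\dots,\mu_s$. For each exponent, choose an expression $\nu=\sum_j m_j(\nu)\mu_j$, and set
\[G(Y)=\sum_\nu\sigma(a_\nu)\,Y^{m(\nu)}.\]
The map $\nu\mapsto m(\nu)$ is injective, and $|\sigma(a_\nu)|_\infty\le\prod_j(t^{\mu_j})^{-m_j(\nu)/e}$. So $G$ converges for $|Y_j|_\infty<(t^{\mu_j})^{1/e}$. Since $r^{\mu_j}<t^{\mu_j}\le1$, on our set we have
\[|u^{\mu_j}|_\infty\le(r^{\mu_j})^{1/\eps}\le(r^{\mu_j})^{1/e}<(t^{\mu_j})^{1/e}.\]
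Hence $F^\sigma(u)=G(u^{\mu_1},\dots,u^{\mu_s})$ is a restricted analytic function of finitely many monomials.
\end{proof}

The next lemma is a form of curve selection. Note that hybrid spaces need not be first countable.

\begin{lemm}\label{lem:curve}
Let $D\subset I\times\CC^n$ be definable, and let $x\in\A^n_\um$ lie in the closure of $q(D)$. There is a continuous map $\gamma\colon(0,1]\to D$ such that $q(\gamma(t))\to x$ as $t\to0$.
\end{lemm}
\begin{proof}
Choose an ultrafilter $\cU$ on $D$ along which $q$ tends to~$x$. Along~$\cU$ we have $2^\eps\to|2(x)|\le1$, so $\eps\to0$. The $|z_j|_\infty^\eps$ are bounded along~$\cU$, so $\ell(g)=\lim_\cU|g(z)|_\infty^\eps$ is finite for all $g\in\CC[T]$.

Every finite-dimensional subspace of $\CC[T]$ has a basis $(g_i)$ such that
\[\{|g_{i+1}|_\infty\le|g_i|_\infty/k\}\in\cU\quad\text{for all }i\text{ and all }k\ge1.\]
Indeed, order any basis so that $g_1$ has the largest modulus on a set of~$\cU$. If $g_1$ vanishes on a set of~$\cU$, we are done. Otherwise, replace $g_i$ by $g_i-(\lim_\cU g_i/g_1)\,g_1$ for $i\ge2$, and apply induction to the span of these elements.

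Choose such a basis of $\CC[T]_{\le d}$ for each~$d$. The conditions
\[\eps\le1/k,\qquad |g_{i+1}|_\infty\le|g_i|_\infty/k,\qquad \bigl||g_i|_\infty^\eps-\ell(g_i)\bigr|\le1/k\]
define countably many definable sets of~$\cU$. Let $D_j$ be the intersection of the first $j$ of them. If $g=\sum_{i'\ge i}c_{i'}g_{i'}$ with $c_i\ne0$, then $\frac12|c_ig_i|_\infty\le|g|_\infty\le2|c_ig_i|_\infty$ on $D_j$ for large~$j$. So $|g|_\infty^\eps$ tends to $\ell(g_i)=\ell(g)$, uniformly on $D_j$ as $j\to\infty$. Taking $g=P^\sigma$ with $P\in\cA[T]$, we find that every neighbourhood of $x$ contains $q(D_j)$ for large~$j$.

Exactly one path component $C_j$ of $D_j$ belongs to~$\cU$, and $C_{j+1}\subset C_j$. Choose a point in each~$C_j$, join it to the next one inside~$C_j$, and concatenate.
\end{proof}

\subsection{The general case}

\begin{theo}\label{th:top}
Let $E$ be a tame subset of an analytic space~$X$. Then $E$ is locally path-connected. If $E$ is relatively compact, it has finitely many connected components.
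\end{theo}
\begin{proof}
Both assertions follow if every $x\in X$ has arbitrarily small neighbourhoods $V$ such that $E\cap V$ satisfies~(F). Adding local equations of $X$ to the functions that define~$E$, we may assume that $X$ is open in $\A^n$ and that $E$ is defined by $f_1,\dots,f_m\in\cO(X)$.

Let $V'$ be given by Proposition~\ref{prop:um}, or be empty if $x$ is Archimedean. Let $V''$ be a small Laurent neighbourhood of~$x$. Then $V=V'\cup V''_\arc$ is a neighbourhood of~$x$. The set $E\cap V'$ satisfies (F) and is closed in $E\cap V$. By Proposition~\ref{prop:arc}, the set $q^{-1}(E\cap V'')$ is definable. Let $D_1,\dots,D_s$ be its path components. Since $q$ is closed, $q(D_j)$ is closed in $E\cap V''_\arc$. Any other point of $E\cap V$ in the closure of $q(D_j)$ is ultrametric, and Lemma~\ref{lem:curve} joins it to $q(D_j)$ in $E\cap V$.

So $E\cap V$ is a finite union of path-connected sets, each of which has its closure in a single path component. This proves~(F).
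\end{proof}

\section{A criterion for Noetherianity}\label{sec:noeth}

In this section we characterize the compact sets on which coherent sheaves satisfy the ascending chain condition. The difficulty is that the subsheaves in a chain are defined on smaller and smaller neighbourhoods. We control their supports by a Hilbert function, in the spirit of Frisch's use of generic flatness \cite{Fr}. Neither reduced structures nor normalization are needed.

\subsection{Hilbert functions}

Let $\cF$ be a coherent sheaf on an analytic space~$X$, and let $\cI$ be the ideal of the diagonal of $X\times_\cA X$ \cite[\S4.3]{LP}. Set
\[\cP^k(\cF)=p_{1*}\bigl(p_2^*\cF/\cI^{k+1}p_2^*\cF\bigr).\]
Locally, $X$ is closed in an open set $U\subset\A^n$, and $\cF$ is the cokernel of a matrix $\Phi\colon\cO_U^{p'}\to\cO_U^p$. Then $\cP^k(\cF)$ is the cokernel of $\tau(\Phi)$ over $\cO_X[\xi]/(\xi)^{k+1}$. So it is coherent, and the dimension of its fibre at $y\in X$ is
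\[h_k(\cF,y)=\dim_{\kappa(y)}\bigl(\cF_y\otimes_{\cO_{U,y},\,\tau_y}\kappa(y)[\xi]/(\xi)^{k+1}\bigr).\]
This is an upper semicontinuous function of~$y$. We write $h(\cF,y)=(h_k(\cF,y))_{k\ge0}$.

The proof of the next lemma uses diagrams of initial exponents, as in \cite{BM}.

\begin{lemm}\label{lem:hilb}
The function $h(\cF,\cdot)$ takes finitely many values on any compact set $L\subset X$.
\end{lemm}
\begin{proof}
We may assume that $\cF$ is presented by a matrix $\Phi$ as above. The zero sets in $L$ of subsets of $\cO(U)$ are the closed sets of a topology, which is Noetherian by Theorem~\ref{th:local}~iii). So it is enough to show that $h$ is constant on a non-empty open subset of each irreducible closed set~$Y$.

The quotient $D$ of $\cO(U)$ by the ideal of functions vanishing on $Y$ is a domain. Let $J\subset D\ps{\xi}^p$ be the image of $\tau(\Phi)$. Order the exponents $(\alpha,i)\in\N^n\times\{1,\dots,p\}$ by $|\alpha|$ first, then lexicographically. The initial exponent of a non-zero element is the least one that occurs in it. The set $N$ of initial exponents of elements of $J$ is stable under translation by~$\N^n$. By Dickson's lemma, it is generated by the initial exponents of finitely many $g_j\in J$. Let $c\ne0$ be the product of their initial coefficients.

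The module $D[1/c]\otimes_D D\ps{\xi}^p/(J+(\xi)^{k+1})$ is free on the monomials of degree at most $k$ whose exponents are not in~$N$. They generate it, by division by the~$g_j$. A non-trivial relation would give, after clearing denominators, an element of $J$ with initial exponent outside~$N$. Hence every $h_k$ is constant on $\{y\in Y : c(y)\ne0\}$.
\end{proof}

\begin{lemm}\label{lem:flat}
Let $y\in\A^n$ lie over~$b$. The map $\cO_y/\m_b\cO_y\to\kappa(y)\ps{\xi}$ induced by $\tau_y$ is faithfully flat.
\end{lemm}
\begin{proof}
Take $d$ as in Theorem~\ref{th:local}~ii). The source is regular of dimension $n-d$, by Theorem~\ref{th:local} and Lemma~\ref{lem:fibre}. For $j>d$, some monic polynomial of $\cO_{y_d}[T_j]$ vanishes at~$y$. Modulo $(\xi_1,\dots,\xi_d)$, its image under $\tau_y$ is a monic polynomial in~$\xi_j$. So the closed fibre of our local homomorphism has dimension at most~$d$, hence exactly~$d$. The target is regular of dimension~$n$, and flatness follows from \cite[Theorem~23.1]{Mat}.
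\end{proof}

\begin{prop}\label{prop:open}
Let $K\subset X$ be compact, $\cF$ a coherent sheaf on~$X$, and $Y$ a closed subspace of~$X$. After shrinking $X$ around~$K$, there is a closed subspace $\Sigma\subset Y$ such that:
\begin{enumerate}[i)]
\item $\dim\cO_{\Sigma,y}<\dim\cO_{Y,y}$ for all $y\in\Sigma$;
\item if $y\in Y\setminus\Sigma$ and $f$ is a local section of $\cF$ with $f_y\ne0$, then the support of $f$ contains a neighbourhood of $y$ in~$Y$.
\end{enumerate}
\end{prop}
\begin{proof}
By Theorem~\ref{th:local}~iii), a directed family of coherent subsheaves of a coherent sheaf has a largest member once $X$ is shrunk. Apply this to the kernels on $\cF$ of the non-zero elements of~$\cA$. We find $a\ne0$ that kills all the $\cA$-torsion of~$\cF$. Factoring $(a)$ into primes gives a finite filtration of $\cF$ by coherent subsheaves, each of whose quotients $\cG$ either has no $\cA$-torsion or is killed by a non-zero prime of~$\cA$.

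By Lemma~\ref{lem:hilb}, after shrinking $X$ again, there is $k_0$ such that each $h(\cG,y)$ is determined by the $h_k(\cG,y)$ with $k\le k_0$. Let $\cE\subset\cO_Y$ run through the finitely many Fitting ideals of the sheaves $\cP^k(\cG)\otimes\cO_Y$ with $k\le k_0$. Their zero sets are the sets $\{y\in Y : h_k(\cG,y)>j\}$. Let $\cE'$ be the ideal of sections killed by a power of~$\cE$. It is coherent by Theorem~\ref{th:local}~iii). Define $\Sigma$ by the product of the ideals $\cE+\cE'$.

At a minimal prime of $\cO_{Y,y}$, the ideal $\cE$ becomes either the unit ideal or nilpotent. So $\cE+\cE'$ is not contained in that prime, which proves~i). Near a point of $Y\setminus\Sigma$, each $\cE$ is either the unit ideal or nilpotent. So each $h(\cG,\cdot)$ is locally constant on $Y\setminus\Sigma$.

Let us prove~ii). The section $f$ has a non-zero germ at $y$ in one of the quotients of the filtration, so we may assume that $\cF=\cG$. Let $b$ be the image of $y$ in~$B$. We may also assume that $f_y\notin\m_b\cG_y$. Indeed, if $\m_b\cG_y\ne0$, then $\cG$ has no $\cA$-torsion, and dividing $f$ by the highest possible power of $\varpi$ does not change its support near~$y$. By Lemma~\ref{lem:flat}, the image of $f_y$ in $\cG_y\otimes_{\tau_y}\kappa(y)\ps{\xi}$ is non-zero. It remains so modulo some $(\xi)^{k+1}$. For $y'\in Y$ close to~$y$, semicontinuity gives
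\[h_k(\cG/\cO f,y')\le h_k(\cG/\cO f,y)<h_k(\cG,y)=h_k(\cG,y').\]
Therefore $f_{y'}\ne0$.
\end{proof}

\subsection{The criterion}

\begin{theo}\label{th:noeth}
Let $K$ be a compact subset of an analytic space. The following are equivalent:
\begin{enumerate}[i)]
\item every increasing sequence of coherent subsheaves of a coherent sheaf on $K$ is stationary;
\item for every closed analytic subspace $Y$ of an open neighbourhood of~$K$, the set $Y\cap K$ has finitely many connected components.
\end{enumerate}
If $K$ is Stein, they hold if and only if $\cO(K)$ is Noetherian.
\end{theo}
\begin{proof}
The last assertion follows from Lemma~\ref{lem:stein}.

i) $\Rightarrow$ ii). If $Y\cap K$ has infinitely many components, it has a strictly increasing sequence of open and closed subsets. They define a strictly increasing sequence of direct summands of $\cO_Y|_K$.

ii) $\Rightarrow$ i). Let $Y$ be a closed subspace of a neighbourhood of~$K$. We prove the following claim by induction on the finite number $\max_{y\in Y\cap K}\dim\cO_{Y,y}$: \emph{every increasing sequence $(\cF_m)$ of coherent subsheaves of a coherent sheaf $\cF$ on $K$ has stalks that are independent of $m$ at all points of $Y\cap K$, for large~$m$.} The case where $Y$ is the whole neighbourhood is~i). If $Y\cap K$ is empty, there is nothing to prove.

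We first show that the closed sets $Y_m=Y\cap\Supp\cF_m$ stabilize. Extend $\cF$ to a neighbourhood of~$K$, and take $\Sigma$ from Proposition~\ref{prop:open}. Each $Y_m\setminus\Sigma$ is open and closed in $(Y\cap K)\setminus\Sigma$. By induction, there is $m_0$ such that the closed set $\Supp(\cF_m/\cF_{m_0})$ misses $\Sigma$ for all $m\ge m_0$. This set contains $Y_m\setminus Y_{m_0}$. Hence $Y_m\setminus Y_{m_0}$ is open and closed in $Y\cap K$. By~ii) there are only finitely many such sets, so $(Y_m)$ is stationary.

Now let $y\in Y\cap K$. Since $\cO_y$ is Noetherian, there is $m$ such that $\cF_{m',y}=\cF_{m,y}$ for all $m'\ge m$. Apply the previous paragraph to the sequence $(\cF_{m'}/\cF_m)_{m'}$ in $\cF/\cF_m$. The union of the sets $Y\cap\Supp(\cF_{m'}/\cF_m)$ is closed and misses~$y$. So the stalks are constant from rank $m$ on, throughout a neighbourhood of $y$ in $Y\cap K$. The claim follows by compactness.
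\end{proof}

\begin{coro}\label{cor:frisch}
Every compact tame set $K$ satisfies the conditions of Theorem~\ref{th:noeth}. If $K$ is also Stein, then $\cO(K)$ is Noetherian.
\end{coro}
\begin{proof}
Each $Y\cap K$ is a compact tame subset of a neighbourhood of~$K$. Apply Theorem~\ref{th:top}.
\end{proof}

\section{Excellence}\label{sec:exc}

In this section we prove Theorem~\ref{th:exc}. We first reduce it to a local property of the affine spaces, and then check that property in characteristic zero with a Jacobian criterion.

Recall that a Noetherian ring is excellent if it is a universally catenary G-ring satisfying J-2. To check J-2, it is enough to find, for each finite purely inseparable extension $L$ of a residue field, a finite algebra that is a domain with fraction field $L$ and is regular on a non-empty open set \cite[Tag~07PC]{St}.

\subsection{Excellent charts}

\begin{defi}
An \emph{excellent chart} at a point $x$ consists of an open neighbourhood $U$ of~$x$, an excellent ring $A$ and a homomorphism $A\to\cO(U)$ such that $A\to\cO_y$ is regular for all $y\in U$.

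We say that $\cA$ \emph{satisfies} (E) if, for all $n$ and $x\in\A^n$, the ring $\cO_x$ is excellent and each of its finite subsets comes from an excellent chart.
\end{defi}

By taking quotients, the same then holds on every analytic space. Ducros proved that affinoid algebras and the local rings of affinoid spaces are excellent, and that the maps from the former to the latter are regular \cite[Th\'eor\`emes~2.13 and~3.3]{Du09}. So every complete non-Archimedean field, trivially valued or not, satisfies~(E).

\begin{lemm}\label{lem:cartan}
Assume \textup{(E)}, and let $\cB$ be a coherent commutative $\cO$-algebra. The nilradicals of the rings $\cB_y$ are the stalks of a coherent ideal. So are the radical ideals defining the singular loci of the schemes $\Spec\cB_y$. If $\cB$ is reduced, the normalizations of the $\cB_y$ are the stalks of a coherent algebra.
\end{lemm}
\begin{proof}
Lift the coefficients of a presentation of~$\cB_x$, including monic equations for the generators, to an excellent chart~$A$. Near $x$ we get $\cB=A'\otimes_A\cO$, with $A'$ finite over~$A$, and the maps $A'\to\cB_y$ are regular. Since $A'$ is excellent, its singular locus is closed and the normalization of $A'_{\mathrm{red}}$ is finite. The three constructions commute with regular homomorphisms, and the local sheaves glue by uniqueness.
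\end{proof}

Let $\q$ be a prime of a local ring $\cO_{Z,y}$. Embed $Z$ in $\A^n$ near~$y$, let $\tilde\q$ be the preimage of $\q$ in $\cO_{\A^n,y}$, and put $\delta(\q)=n-\hgt\tilde\q$.

\begin{lemm}
The integer $\delta(\q)$ does not depend on the embedding.
\end{lemm}
\begin{proof}
Given a second embedding in~$\A^m$, lift its coordinates to germs $g_1,\dots,g_m$ on~$\A^n$. The product embedding in $\A^{n+m}$ factors through the graph of~$g$, which is defined by the functions $T_{n+j}-g_j$. The derivations $\partial_{n+j}$ show that they are part of a regular system of parameters. So passing from $\A^n$ to $\A^{n+m}$ raises the height by~$m$. We conclude by symmetry.
\end{proof}

\begin{prop}\label{prop:exc}
Assume \textup{(E)}. Let $K$ be a Stein compact set such that $R=\cO(K)$ is Noetherian. Then $R$ is excellent and the maps $R\to\cO_x$, for $x\in K$, are regular.
\end{prop}
\begin{proof}
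We use Lemma~\ref{lem:stein} throughout. Let $R'$ be a domain that is finite over~$R$, and let $\cB=R'\otimes_R\cO$, so that $\cB(K)=R'$. The nilradical of $\cB$ is coherent. Its global sections are nilpotent by compactness, hence zero. So $\cB$ is reduced. The ideal of its singular locus is therefore non-zero, and has a non-zero section $g\in R'$. All the rings $\cB_x[1/g]$ are regular.

By flat descent $R'[1/g]$ is regular, so $R$ satisfies J-2. Moreover $\cO_x\otimes_R\Frac R'$ is regular. Every finite extension of a residue field of $R$ is of the form $\Frac R'$, so $R\to\cO_x$ is regular. The property of being a G-ring descends along faithfully flat regular maps, and can be checked at maximal ideals \cite[Theorems~32.2 and~32.4]{Mat}. So $R$ is a G-ring.

It remains to show that $R/\p$ is universally catenary for each prime~$\p$. Let $Z$ be the subspace defined by~$\p$. Let $d$ be a value taken by $\delta$ on a minimal prime of some $\cO_{Z,y}$ with $y\in Z\cap K$. For each $y\in Z\cap K$, let $\cT_y$ be the intersection of the minimal primes $\q$ of $\cO_{Z,y}$ such that $\delta(\q)=d$.

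The $\cT_y$ form a coherent ideal. Indeed, take an excellent chart $A$ of an ambient~$\A^n$ in which $Z$ is defined by an ideal with minimal primes~$\p_i$. The ideals $\p_i\cO_{\A^n,y}$ are radical. By flatness, their minimal primes have height $\hgt\p_i$, and together they give the minimal primes of~$\cO_{Z,y}$. So $\cT$ is locally generated by the intersection of the $\p_i$ of height $n-d$.

By the choice of~$d$, the ideal $\cT(K)$ of $R/\p$ maps into a minimal prime of some~$\cO_{Z,y}$. This prime lies over~$0$, by flatness. So $\cT=0$. Thus $\delta=d$ on all minimal primes, and every $\cO_{Z,y}$ is equidimensional. As it is excellent, so is its completion \cite[Theorem~31.7]{Mat}. By flat descent \cite[Theorem~31.5]{Mat}, the completions of $R/\p$ at its maximal ideals are equidimensional. Hence $R/\p$ is universally catenary \cite[Theorem~31.6]{Mat}.
\end{proof}

\subsection{Characteristic zero}

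Assume now that $\cA$ has characteristic zero. The argument is a variant of the Jacobian criterion for excellence (see \cite[\S30]{Mat}). For local rings, excellence is already in \cite{Po13}.

Let $R$ be a local ring of~$\A^n$, or the ring of a Laurent domain $V\subset\A^n$. It is Noetherian by Corollary~\ref{cor:frisch} and regular by Lemma~\ref{lem:stein}. For a prime $\p$ of~$R$, let $\rk\p$ be the dimension of the span of the gradients $(\partial_if)_i$, for $f\in\p$, in $\Frac(R/\p)^n$. Since $\p R_\p$ is generated by $\hgt\p$ elements, $\rk\p\le\hgt\p$.

\begin{lemm}\label{lem:jac}
If $\p\cap\cA=0$, then $\rk\p=\hgt\p$.
\end{lemm}
\begin{proof}
$\bullet$ Suppose that $R=\cO_x$. We argue by induction on~$n$. We may assume that $\p\ne0$, so that $n\ge1$. The rank does not change under automorphisms of~$\A^n$, and $\varpi\notin\p$. By Lemma~\ref{lem:prep}, we may therefore assume that $\p$ contains a monic $\Omega\in\cO_{x'}[T_n]$ such that $\cO_x/(\Omega)$ is finite and free over~$\cO_{x'}$. Then $\p'=\p\cap\cO_{x'}$ has height $\hgt\p-1$. The minimal polynomial of the class of $T_n$ over $\Frac(\cO_{x'}/\p')$ is separable. Clearing denominators and lifting it gives $Q\in\p$ with $\partial_nQ\notin\p$. As $\partial_n$ kills~$\p'$, we get $\rk\p\ge\rk\p'+1=\hgt\p$.

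$\bullet$ Suppose that $R=\cO(V)$. Choose $y\in V$ and a prime $\q$ of $\cO_y$ that is minimal over $\p\cO_y$. By flatness, it lies over $\p$ and has the same height. Put $s=\rk\p$. There are $n-s$ derivations $\theta=\sum a_i\partial_i$, with $a_i\in R$, that preserve $\p$ and whose coefficient vectors are independent modulo~$\p$.

They preserve~$\q$, by an argument of Seidenberg \cite{Sei}. Indeed, $\theta$ acts on the Artinian local $\Q$-algebra $(\cO_y/\p\cO_y)_\q$. If $f^k=0$ there, then $0=\theta^k(f^k)\equiv k!\,\theta(f)^k$ modulo~$f$, so $\theta(f)$ is not a unit. It follows that $\hgt\p=\hgt\q=\rk\q\le s$.
\end{proof}

\begin{prop}\label{prop:E}
If $\cA$ has characteristic zero, it satisfies \textup{(E)}.
\end{prop}
\begin{proof}
It is enough to show that each ring $R$ as above is excellent, and that $\cO(V)\to\cO_y$ is regular for $y\in V$. Let $R'$ be the completion of a local ring of~$R$ or, if $R=\cO(V)$, one of the rings~$\cO_y$. It is regular and flat over~$R$, and the $\partial_i$ extend to it. Regular rings are universally catenary. So, for each prime $\p$ of~$R$, we must check the criterion for J-2 at~$\p$, and show that the fibre of $R\to R'$ at $\p$ is geometrically regular.

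Suppose that $\p$ contains a non-zero prime $\m$ of~$\cA$. Apply Lemma~\ref{lem:fibre}, then Ducros's theorem and Proposition~\ref{prop:exc} over the field $\cA/\m$. They show that $R/\m R$ is excellent and that the maps $\cO(V)/\m\cO(V)\to\cO_y/\m\cO_y$ are regular. Both points follow.

Suppose that $\p\cap\cA=0$, and let $s=\hgt\p$. By Lemma~\ref{lem:jac}, there are $f_1,\dots,f_s\in\p$ with an $s\times s$ Jacobian minor $g\notin\p$. At any prime of $R$ or $R'$ that contains the $f_j$ but not~$g$, the $f_j$ are independent modulo the square of the maximal ideal. So they are part of a regular system of parameters there. In particular they generate $\p R_\p$. It follows that $R/\p$ is regular on a non-empty open set, and that the fibre of $R\to R'$ at $\p$ is regular. The residue field of $\p$ has characteristic zero, so this proves both points.
\end{proof}

Propositions~\ref{prop:exc} and~\ref{prop:E}, together with Ducros's theorem, give the announced result.

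\begin{theo}\label{th:exc}
Assume that $\cA$ has characteristic zero or is a complete valued field. Let $K$ be a Stein compact subset of an analytic space such that $\cO(K)$ is Noetherian. Then $\cO(K)$ is excellent, and $\cO(K)\to\cO_x$ is regular for every $x\in K$. \qed
\end{theo}

\begin{coro}
Under the same assumption on~$\cA$, let $X$ be an analytic space.
\begin{enumerate}[i)]
\item The ideal of functions vanishing on a closed analytic subspace of $X$ is coherent.
\item The points $x$ where $\cO_{X,x}$ is not regular form a closed analytic subset.
\item If $X$ is reduced, the normalization of $\cO_X$ is a coherent $\cO_X$-algebra.
\end{enumerate}
\end{coro}
\begin{proof}
By the Nullstellensatz \cite[Corollaire~5.5.8]{LP}, the ideal in~i) is the radical of the ideal of the subspace. All three assertions now follow from Lemma~\ref{lem:cartan}.
\end{proof}

\section{Rings of convergent arithmetic series}\label{sec:series}

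In this last section we translate the results into statements about power series. Let $\cA$ be the ring of integers of a number field. Then $\cA\ps{T}_{>r}$ consists of the series that converge near the complex polydisc of polyradius~$r$, for every embedding $\cA\to\CC$.

For a non-empty compact set $\Delta\subset\R_{\ge0}^n$, put
\[\cA\ps{T}_{>\Delta}=\bigcap_{r\in\Delta}\cA\ps{T}_{>r},\qquad
\widehat\Delta=\Bigl\{t\in\R_{\ge0}^n : t^\nu\le\max_{r\in\Delta}r^\nu\text{ for all }\nu\in\N^n\Bigr\},\]
with $0^0=1$. By homogeneity, and by continuity in $\nu$ on each open face of the orthant, we may let $\nu$ run through $\R_{\ge0}^n$ without changing~$\widehat\Delta$. Finally, let
\[K_\Delta=\{x\in\A^n : (|T_1(x)|,\dots,|T_n(x)|)\in\widehat\Delta\}.\]

\begin{lemm}\label{lem:hull}
The set $K_\Delta$ is compact and Stein, and $\cO(K_\Delta)=\cA\ps{T}_{>\Delta}$.
\end{lemm}
\begin{proof}
It is a decreasing intersection of Laurent domains, so it is compact and Stein. It is also the union of the polydiscs $\oD(t)$ for $t\in\widehat\Delta$. By Theorem~\ref{th:AB}, $\cO(K_\Delta)$ is the intersection of the corresponding rings $\cA\ps{T}_{>t}$, which is contained in $\cA\ps{T}_{>\Delta}$.

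Conversely, let $\sum a_\nu T^\nu\in\cA\ps{T}_{>\Delta}$. By compactness there are $\eta,C>0$ such that $\|a_\nu\|(r+\eta)^\nu\le C$ for all $\nu$ and all $r\in\Delta$, where $\eta$ is added to each coordinate. For $t\in\widehat\Delta$, bounding each term of the binomial expansion gives
\[(t+\eta)^\nu\le\prod_i(\nu_i+1)\cdot\max_{r\in\Delta}(r+\eta)^\nu.\]
So $\sum\|a_\nu\|(t+\eta/2)^\nu<\infty$, and the series lies in $\cA\ps{T}_{>t}$.
\end{proof}

\begin{theo}\label{th:series}
If $\Delta$ is definable, then $\cA\ps{T}_{>\Delta}$ is an excellent regular domain of dimension $n+1$.
\end{theo}
\begin{proof}
The description with real exponents shows that $\widehat\Delta$ is definable, so $K_\Delta$ is tame. The ring is Noetherian by Corollary~\ref{cor:frisch} and excellent by Theorem~\ref{th:exc}. By Lemma~\ref{lem:stein} and Theorem~\ref{th:local}, it is regular of dimension at most $n+1$. It is a domain, being a subring of $\cA\ps{T}$. Setting the variables equal to zero one after the other, and then reducing modulo a non-zero prime of~$\cA$, gives a chain of primes of length $n+1$.
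\end{proof}

The rings of \cite[Th\'eor\`eme~8.6.10]{LP}, where finitely many primes are inverted and convergence at those primes is imposed, are also rings of tame Stein compact sets. They too are therefore excellent and regular.

The last example shows that Theorem~\ref{th:series} fails for general~$\Delta$, even inside the unit polydisc.

\begin{exem}\label{ex:wild}
Let $\cA=\Z$ and $n=2$. Let $\Delta$ be the set of points $(s,\frac12-s)$, where $s=\frac14$ or $s=\frac14+\frac1{8k}$ with $k\ge1$. Then $\widehat\Delta\subset[0,\frac12)^2$.

Let $t\in\widehat\Delta$ lie on the segment $t_1+t_2=\frac12$. On this segment, the function $r\mapsto r_1^{t_1}r_2^{t_2}$ attains its maximum only at $r=t$. Taking $\nu=t$ therefore shows that $t\in\Delta$. Now $\widehat\Delta$ is stable under decreasing the coordinates, and $\Delta$ contains no interval. So $t_1+t_2\le\frac12$ on all of~$\widehat\Delta$.

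Let $Y\subset\A^2$ be defined by $2T_1+2T_2=1$. It contains no ultrametric point of~$K_\Delta$, since $|2T_1+2T_2|<1$ at such a point. If $q(\eps,z)\in Y\cap K_\Delta$, then
\[\tfrac12\le|z_1|_\infty+|z_2|_\infty\le|z_1|_\infty^\eps+|z_2|_\infty^\eps\le\tfrac12 .\]
This forces $\eps=1$ and $z\in\Delta$. So $Y\cap K_\Delta$ is homeomorphic to~$\Delta$, and has infinitely many components. By Theorem~\ref{th:noeth} and Lemma~\ref{lem:hull}, the ring $\Z\ps{T_1,T_2}_{>\Delta}$ is not Noetherian.
\end{exem}

\end{document}
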